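\documentclass[12pt,reqno]{amsart}

\usepackage{times,a4wide,amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cHom}{\mathcal{H}om}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GDCH}{GDCH}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Db}{D^b}
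\DeclareMathOperator{\ide}{id}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Kummer-type fourfolds and generically defined cycles]{Kummer-type fourfolds, elliptic K3 surfaces and generically defined cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu, Laterveer and Vial conjectured that a cycle on the universal family of polarized hyper-K\"ahler varieties is rationally trivial on the fibers as soon as it is homologically trivial on them. The locally complete families for which this is known are of $K3^{[n]}$-type. We prove the conjecture, in all codimensions, for a locally complete family of another deformation type: the fourfolds of generalized Kummer type with a polarization of square $2$ and divisibility $2$. The proof uses no projective model of these fourfolds. It moves the question to the second and fifth powers of a linear system of elliptic K3 surfaces.
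\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On the fibers of the universal curve of genus $g$, the only line bundles that come from the total space are the powers of the canonical bundle. This was predicted by Franchetta and follows from Harer's work (see \cite{AC}). O'Grady \cite{OG} asked whether, in the same way, every 0-cycle that comes from the universal polarized K3 surface is a multiple of the Beauville--Voisin class \cite{BV}. We are concerned with the form that this question takes in higher dimension.

\subsection{Franchetta for hyper-K\"ahler varieties}
Let $\cM$ be a connected component of the moduli stack of polarized hyper-K\"ahler varieties, and let $\cX\to\cM$ be its universal family.

\begin{conjecture}[Fu--Laterveer--Vial \cite{FLV1}; see also \cite{BL}]\label{conj}
If a cycle $z\in\CH^*(\cX)_\QQ$ is homologically trivial on a very general fiber, then its restriction to every fiber is zero.
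\end{conjecture}

This is the \textbf{generalized Franchetta conjecture} for hyper-K\"ahler varieties. The work closest to ours is the following.
\begin{itemize}
\item For K3 surfaces, it was proved in the genera with a Mukai model by Pavic--Shen--Yin \cite{PSY}, in genus $14$ by Fu--Laterveer \cite{FL}, and whenever the universal surface is rationally connected by Lu \cite{Lu}.
\item Among locally complete families of higher dimension, it holds for the varieties of lines on cubic fourfolds \cite{FLV1} and for the Lehn--Lehn--Sorger--van Straten eightfolds \cite{FLV2}.
\item The analogous statement holds for some families of higher Picard number, such as Hilbert schemes of few points on K3 surfaces of low genus \cite{FLV1,FLV2} and double EPW quartics \cite{Maz}.
\item Bergeron--Li \cite{BL} proved a cohomological version, for cycles whose codimension is small compared with $b_2$.
\end{itemize}
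To our knowledge, no case of Conjecture \ref{conj} outside the $K3^{[n]}$ deformation types has appeared in the literature.

A hyper-K\"ahler fourfold is of \emph{Kummer type} if it is a deformation of the generalized Kummer fourfold of an abelian surface. We prove:

\begin{theorem}\label{thm:main}
Conjecture \ref{conj} holds for fourfolds of Kummer type with a polarization of Beauville--Bogomolov square $2$ and divisibility $2$.
\end{theorem}

These fourfolds depend on four moduli. A very general one has Picard number one, so it does not arise from a moduli space of sheaves on an abelian surface.

\subsection{Franchetta for a family of K3 surfaces}
The primitive lattice of our fourfolds is $U^{\oplus2}\oplus A_2(-1)$. This is also the transcendental lattice of a very general elliptic K3 surface with fibers of types $II^*$ and $IV^*$. These surfaces form a linear system $\cS\to B$, described in Section \ref{sec:K3}. The two families have the same period space, but their monodromy representations differ by the determinant character. We remove this discrepancy with the identity
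\[T\otimes\det T\simeq\textstyle\bigwedge^5T,\]
valid for a quadratic space $T$ of rank $6$. The proof then has two steps.

\smallskip
\noindent\textbf{Step 1.} Embed the generically defined cycles of the fourfold into those of the powers $S^2$ and $S^5$ of the K3 surface. A transfer of this kind, by relative correspondences, is carried out between K3 surfaces and cubic fourfolds in \cite{FL}. Our correspondences are only known to have the right properties in cohomology. The passage to Chow groups rests on the following statement.

\begin{theorem}\label{thm:kimura}
Let $X$ be a very general fourfold as in Theorem \ref{thm:main}. Then the Chow motive $\h(X)^{\Aut(X)}$ is finite-dimensional in the sense of Kimura.
\end{theorem}

\noindent\textbf{Step 2.} Compute the relevant cycles on the K3 side. Let $\ttt$ be the transcendental motive of a very general fiber $S$ of $\cS\to B$, and let $\pi$ be its projector. The notation $\GDCH$ is recalled in Definition \ref{def:GDCH}.

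\begin{theorem}\label{thm:K3}
We have $\GDCH^*_B(\ttt\otimes\ttt)=\QQ\pi$ and $\GDCH^*_B(\bigwedge^5\ttt)=0$.
\end{theorem}

\subsection*{Scope and inputs}
Theorem \ref{thm:main} concerns one type of polarization, and we do not settle Conjecture \ref{conj} for the others. Step 2 needs a linear system in which the dependent configurations of five points can be classified.

The conjecture is stated on the moduli stack, and we make use of this: a cycle coming from $\cX$ is invariant under the automorphisms of the polarized fiber.

Step 1 depends on two recent results. One is Floccari's proof of the Hodge conjecture for powers of certain K3 surfaces \cite{Flo}. The other is the construction of non-commutative abelian surfaces by Bayer--Perry--Pertusi--Zhao, which we use as it is reported in the survey \cite{Per}. Both are stated below, as Theorems \ref{thm:inputs}(ii) and \ref{thm:BPPZ}.

\bigskip
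Section \ref{sec:gen} contains generalities on cycles in families. Section \ref{sec:kum} proves Theorem \ref{thm:kimura}. Section \ref{sec:K3} introduces the K3 surfaces and reduces Theorem \ref{thm:main} to Theorem \ref{thm:K3}. The two halves of the latter occupy Sections \ref{sec:square} and \ref{sec:five}.

\subsection*{Convention}
The ground field is $\C$. Chow groups, motives and cohomology have rational coefficients unless we indicate otherwise. Functors are derived.

\section{Generically defined cycles and the sign representation}\label{sec:gen}

\begin{definition}[\cite{FLV1,FLV2}]\label{def:GDCH}
Let $\cY\to B$ be a smooth projective family over a smooth connected base, and let $Y$ be a fiber. The group $\GDCH^*_B(Y)$ of \emph{generically defined cycles} is the image of $\CH^*(\cY)\to\CH^*(Y)$. If a relative correspondence restricts to a projector $p$ on $Y$, we put $\GDCH^*_B(Y,p)=p_*\GDCH^*_B(Y)$.
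\end{definition}

\begin{remark}\label{rmk:spread}
We use two standard consequences of the countability of relative Hilbert schemes (see \cite[Chapter 3]{VoBook}).
\begin{enumerate}[(i)]
\item A cycle on $\cY$ that vanishes on a very general fiber vanishes on all fibers.
\item A monodromy invariant cohomology class that is algebraic on a very general fiber is the class of a generically defined cycle.
\end{enumerate}
\end{remark}

Put $e_-=\frac1{120}\sum_{\sigma\in\Sy_5}\sgn(\sigma)\sigma$. We call a scheme $Z$ with an action of $\Sy_5$ \emph{sign-free} if $e_-\CH_*(Z)=0$.

\begin{lemma}\label{lem:signfree}
In the following statements, subsets are invariant and morphisms are equivariant.
\begin{enumerate}[(i)]
\item Open subsets of sign-free schemes are sign-free, and so are vector bundles over them and their images under finite surjections. A scheme with a finite stratification by sign-free locally closed subsets is sign-free.
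\item Let $\Sy_5$ act trivially on $Y$, and let $c$ be a regular function on $Y$. Then the schemes
\[Y\times\Aff^5,\qquad \{\textstyle\sum z_i=c\}\subset Y\times\Aff^5,\qquad \{\textstyle\prod z_i=c\}\subset Y\times\Gm^5\]
are sign-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the localization sequence, homotopy invariance, and the surjectivity of push-forward along a finite surjection. In (ii), each scheme is open in a trivial affine bundle over $Y$. So all its cycle classes are pulled back from $Y$, and are invariant.
\end{proof}

\section{Kummer-type fourfolds and their motives}\label{sec:kum}

\subsection{Periods and automorphisms}\label{subsec:periods}
From now on, $\cM$ is a component of the moduli stack of the pairs $(X,h)$ of Theorem \ref{thm:main}. The lattice $\HH^2(X,\ZZ)$ is $U^{\oplus3}\oplus\langle-6\rangle$. The square and the divisibility of $h$ are equal, so this lattice is $\ZZ h\oplus h^\perp$. Thus $h^\perp$ is even, of signature $(2,4)$ and discriminant $3$. By \cite{Nik} there is only one such lattice, namely
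\[L:=U^{\oplus2}\oplus A_2(-1).\]

Let $\Omega$ be a component of the period domain of $L$, and let $O^+(L)$ be its stabilizer. An element $g\in O^+(L)$ acts on $L^\vee/L=\ZZ/3$ by a sign $\chi(g)$. By the results of Markman \cite[Theorem 1.4]{MarKum} and Mongardi \cite{Mon}, the polarized monodromy group is
\[\Gamma=\{g\in O^+(L)\mid \det(g)=\chi(g)\}.\]
By the Torelli theorem \cite{MarSurvey}, the coarse space of $\cM$ is open in $\Omega/\Gamma$. Since $\det(-\ide)=1$ and $\chi(-\ide)=-1$, we have
\begin{equation}\label{eq:groups}
O^+(L)=\Gamma\times\{\pm\ide\}.
\end{equation}

Let $X$ be very general, and let $P=h^\perp\otimes\QQ$. The only Hodge isometries of $P$ are $\pm\ide$, and $-\ide\notin\Gamma$. Hence $\Aut(X)$ acts trivially on $\HH^2(X)$. It is therefore the deformation invariant group $(\ZZ/3)^4\rtimes\ZZ/2$ of \cite{BNS,HT}. Its involutions act by $-1$ on $\HH^3$ and $\HH^5$. The complement of $\Sym^2\HH^2$ in $\HH^4$ is the sum of the $80$ non-trivial characters of $(\ZZ/3)^4$; see \cite{HT,KM}. Consequently,
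\begin{equation}\label{eq:inv}
\HH^*(X)^{\Aut(X)}=\bigoplus_{i=0}^4\QQ h^i\ \oplus\ \bigoplus_{i=0}^2h^iP\ \oplus\ \Sym^2P.
\end{equation}

\subsection{Non-commutative abelian surfaces}
The component $\cM$ contains Albanese fibers of moduli spaces of stable objects on abelian surfaces, by \cite{MP,Yo2}. The following result deforms this description.

\begin{theorem}[Bayer--Perry--Pertusi--Zhao; see {\cite[Theorem 5.23 and Corollary 5.24]{Per}}]\label{thm:BPPZ}
There exist a smooth connected pointed variety $(R,0)$, a smooth proper $R$-linear category $\cA$ with $2$-Calabi--Yau fibers, and a smooth proper relative moduli space $M\to R$ of stable objects of $\cA$ with Mukai vector of square $6$, such that:
\begin{enumerate}[(i)]
\item $\cA_0=\Db(A)$ for an abelian surface $A$;
\item the $M_r$ are projective symplectic varieties of dimension $8$ and irregularity $4$, and their Albanese fibers include all members of a dense open subset of $\cM$.
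\end{enumerate}
\end{theorem}

We freely replace $R$ by a connected \'etale neighborhood of $0$. Since $M_r$ has trivial canonical bundle, $\Aut^0(M_r)$ is an abelian fourfold isogenous to its Albanese variety. These groups form an abelian scheme over $R$. The action of $A\times\widehat A$ on $M_0$, by translation and tensor product, gives an isogeny $A\times\widehat A\to\Aut^0(M_0)$; see \cite{Yo1,Yo2}. We extend it to an isogeny of abelian schemes $J\to\Aut^0(M/R)$.

Choose a section of $M\to R$, given by objects $F_r\in\cA_r$, and let $o\colon J\to M$ be its orbit map. Let $\cE$ be the universal object on $M$, which may be twisted by a Brauer class, and put $\cF=o^*\cE$. For two families of objects over the same base, $\cHom$ denotes the perfect complex of their morphisms on that base. Let $p\colon J\to R$ be the projection, and define an $R$-linear endofunctor of $\cA$ by
\[K(E)=p_*\bigl(\cHom(\cF,E)\otimes\cF\bigr).\]
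The two twists cancel in this formula.

\begin{proposition}\label{prop:schur}
Let $V=\RHom(F_0,F_0)[-2]$. For $r$ in a Zariski neighborhood of $0$, we have $K_r\simeq\ide\otimes V$.
\end{proposition}

\begin{proof}
For $r=0$ this is Mukai's Fourier inversion \cite{Muk}. Indeed, the kernel of $K_0$ is the direct image on $A\times A$ of the complex whose fiber at $(x,y,a,N)\in A\times A\times A\times\widehat A$ is
\[F_0|_{x+a}\otimes F_0^\vee|_{y+a}\otimes N_x\otimes N_y^{-1}.\]
The direct image of the last two factors along $\widehat A$ is $\cO_\Delta[-2]$. On the diagonal, the direct image of the first two factors along $a$ is the constant complex $\RHom(F_0,F_0)$.

To extend this isomorphism, we show that the spaces $\Nat^i(K_r,\ide)$ of natural transformations of degree $i$ have dimension independent of $r$. Let $\Phi$ be the functor with kernel $\cF_r$, from twisted complexes on $J_r$ to $\cA_r$, and let $\Phi^!$ be its right adjoint. Up to a fixed shift, $K_r=\Phi\Phi^!$. By adjunction,
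\[\Nat(\Phi\Phi^!,\ide)=\Nat(\Phi,\Phi)=\mathrm{R}\Gamma(J_r,C),\qquad C:=\cHom(\cF_r,\cF_r).\]
The cohomology sheaves of $C$ are $\cO$, $o^*T_{M_r}$ and $\cO$, in degrees $0$, $1$ and $2$. The middle one is trivial of rank $8$, because it is equivariant under the translations of $J_r$.

The twisted perfect complex $\cHom(F_r,\cF_r)$ has rank $-6$, and $C$ acts on it. Taking traces gives a morphism $C\to\cO$ whose composition with the unit $\cO\to C$ is $-6$. So the unit splits. By the duality $C\simeq C^\vee[-2]$, the truncation $C\to\cO[-2]$ splits too. Hence
\[C\simeq\cO\oplus\cO^{\oplus8}[-1]\oplus\cO[-2],\]
and the dimensions are constant, as claimed.

Since $R$ is reduced, the perfect complex $\Nat_R(K,\ide)$ has locally free cohomology, compatible with base change. So near $0$ the isomorphism $K_0\to\ide\otimes V$ extends to a morphism $K\to\ide\otimes V$. The endomorphisms of its cone form a perfect complex on $R$ which vanishes at $0$, hence near $0$. Thus the cone vanishes near $0$.
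\end{proof}

\subsection{Finite-dimensionality}
We now follow the argument used by B\"ulles \cite{Bul} for moduli of sheaves on surfaces, with $J_r$ in place of the surface.

\begin{proof}[Proof of Theorem \ref{thm:kimura}]
A very general $X$ is an Albanese fiber of some $M_r$ to which Proposition \ref{prop:schur} applies. We drop the index $r$. Let $\cE_1,\cE_2$ be the two pull-backs of $\cE$ to $M\times M$, and put $\mathcal W=\cHom(\cE_1,\cE_2)$. Chern classes of twisted complexes are taken on gerbes banded by finite groups, which have the same rational Chow rings as their coarse spaces.

Markman's formula for the diagonal \cite{MarDiag} reads
\begin{equation}\label{eq:diag}
\Delta_M=c_8(-\mathcal W)\quad\text{in }\CH^8(M\times M).
\end{equation}
Its proof uses only stability and $2$-Calabi--Yau duality; see \cite{MZ,Bul,FLV2} for the formula in Chow groups and for categories other than those of surfaces.

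Let $q\colon M\times M\times J\to M\times M$ be the projection. By Proposition \ref{prop:schur},
\[\mathcal W\otimes V\simeq\cHom(\cE_1,K\cE_2)\simeq q_*\bigl(\cHom(\cE_1,\cF)\otimes\cHom(\cF,\cE_2)\bigr).\]
The Euler characteristic of $V$ is $-6$. So Grothendieck--Riemann--Roch expresses $\operatorname{ch}(\mathcal W)$ as the composition of a correspondence from $M$ to $J$ with one from $J$ to $M$.

If two self-correspondences of $M$ factor through $Y$ and $Y'$, then their intersection product factors through $Y\times Y'$. Indeed, with $\delta$ the diagonal embedding of $M$,
\[(\beta\circ\alpha)\cdot(\beta'\circ\alpha')=\delta^*\circ(\beta\times\beta')\circ(\alpha\times\alpha')\circ\delta_*.\]
Thus \eqref{eq:diag} makes $\h(M)$ a direct summand of a sum of Tate twists of motives $\h(J^k)$. In particular $\h(M)$ is finite-dimensional \cite{Kim}.

Finally, $M=(J\times X)/H$, where $H$ is the kernel of the isogeny from $J$ to the Albanese variety of $M$. The group $H$ acts on $J$ by translations and on $X$ by automorphisms. So $\h(M)$ has $\h^0(J)\otimes\h(X)^H$ as a direct summand, and this in turn has $\h(X)^{\Aut(X)}$ as a direct summand.
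\end{proof}

\section{The associated K3 surfaces}\label{sec:K3}

\subsection{A linear system}\label{subsec:linear}
On $\Aff^2\times\Gm$, with coordinates $(x,y,u)$, let $W$ be the $11$-dimensional space of functions
\begin{equation}\label{eq:W}
\varphi=f(x,y)+u\,\ell(x,y)+k\,u^{-1},
\end{equation}
where $\ell\in\langle1,x,y\rangle$, $k\in\C$, and
\[f\in W_0:=\langle1,\ x,\ y,\ x^2,\ xy,\ y^2,\ x^3\rangle.\]
Let $B\subset W$ be a dense open subset on which $k$ and the coefficients of $y^2$ and $x^3$ are non-zero. We shrink it when needed.

After a change of coordinates depending rationally on $\varphi$, the affine surface $S^\circ=\{\varphi=0\}$ has the equation
\[y^2+euy=x^3+(a+bu)x+c+du+u^{-1}.\]
With $t=u^{-1}$, $\xi=t^2x$ and $\eta=t^3y$, this becomes
\[\eta^2+et^2\eta=\xi^3+(at^4+bt^3)\xi+t^7+ct^6+dt^5.\]
For general parameters this is an elliptic K3 surface $S$, with a fiber of type $II^*$ at $t=\infty$ and a fiber of type $IV^*$ at $t=0$. Nagano and Shiga \cite{NS} studied the periods of these surfaces.

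The complement $S\setminus S^\circ$ is the union of these two fibers and the zero section. We call its components the \emph{boundary curves}. They are rational, and they span a lattice $U\oplus E_8(-1)\oplus E_6(-1)$ of discriminant $3$. Its orthogonal complement is therefore $L$. The monodromy fixes each boundary curve: the only possible permutation exchanges two branches of the $IV^*$ fiber, and these correspond to the roots $0$ and $-e$ of $z^2+ez$.

We obtain a smooth projective family $\cS\to B$, and a local system $T$ with fiber $L_\QQ$ whose monodromy
\[\rho_S\colon\pi_1(B)\to O^+(L)\]
satisfies $\chi\circ\rho_S=1$. The elliptic fibration determines $(a,b,c,d,e)$ up to a one-dimensional group of scalings, and a K3 surface has only countably many elliptic fibrations. By the Torelli theorem, the period map $B\to\Omega/O^+(L)$ is dominant. In particular, a very general $S$ has Picard number $16$ and transcendental cohomology $T$.

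Let $\mathfrak o$ be a point of the zero section. Let $(D_i)$ be a basis of the span of the boundary curves, and $(D_i^\vee)$ the dual basis. The projector
\[\pi=\Delta_S-\mathfrak o\times S-S\times\mathfrak o-\sum_iD_i\times D_i^\vee\]
is generically defined. We put $\ttt=(S,\pi)$ and $\bigwedge^5\ttt=(S^5,e_-\circ\pi^{\times5})$. Their cohomology groups are $T$ and $\bigwedge^5T$.

\subsection{Comparing the monodromy}
By \eqref{eq:groups}, $\Omega/O^+(L)=\Omega/\Gamma$. So, after shrinking, $B$ maps dominantly to an open subset of the coarse space of $\cM$ over which $\cM$ is a gerbe. Pull this gerbe back to $B$. After shrinking again, it becomes a quotient stack $[B'/G]$, with $B'$ smooth and connected and $G$ finite \cite[Corollaire 6.1.1]{LMB}.

Thus $B'/G=B$, and the pull-back $\cX'\to B'$ of the universal family is $G$-equivariant. The subgroup of $G$ that acts trivially on $B'$ is the automorphism group of a very general fiber $X$. In the next lemma, $\det T$ is given weight zero.

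\begin{lemma}\label{lem:twist}
On $[B'/G]$ there is an isometry of variations of Hodge structure $P\simeq T\otimes\det T$. Hence, up to Tate twists,
\[P\simeq\textstyle\bigwedge^5T\qquad\text{and}\qquad\Sym^2P\simeq\Sym^2T.\]
\end{lemma}

\begin{proof}
Choose markings so that the two period maps from the universal cover to $\Omega$ coincide. Their image contains an open set, so the two monodromy representations satisfy $\rho_X(\gamma)=\pm\rho_S(\gamma)$ for each $\gamma$. The sign is $\chi(\rho_X(\gamma))$, because $\chi(\rho_S(\gamma))=1$. Since $\rho_X(\gamma)\in\Gamma$ and $L$ has even rank, this sign is $\det\rho_X(\gamma)=\det\rho_S(\gamma)$.
\end{proof}

\subsection{Transferring the Franchetta property}
We need the following results on algebraic classes.

\begin{theorem}\label{thm:inputs}
\leavevmode
\begin{enumerate}[(i)]
\item For a projective fourfold of Kummer type, the Kuga--Satake correspondence is algebraic \textup{(Voisin \cite[Theorem 0.5]{VoFoot})} and the Lefschetz standard conjecture holds \textup{(Foster \cite{Fos})}.
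\item Let $S$ be a projective K3 surface whose rational transcendental lattice embeds isometrically in $(U^{\oplus3}\oplus\langle-m\rangle)_\QQ$ for some $m>0$. Then its Kuga--Satake correspondence is algebraic, and the Hodge conjecture holds for all powers of $S$ \textup{(Floccari \cite[Theorem 5.11]{Flo})}.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:transfer}
Theorem \ref{thm:K3} implies Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
Let $X$ and $S$ be the fibers over a very general point of $B'$. Theorem \ref{thm:inputs}(ii) applies to $S$ with $m=6$. The Lefschetz standard conjecture holds for $X$, for $S$ and for abelian varieties. Hence the homological motives they generate form a semisimple abelian category, on which Betti realization is exact.

The isometry $P\simeq T$ identifies the Kuga--Satake varieties of $X$ and $S$. The two Kuga--Satake embeddings are algebraic and have the same image. So this isometry and its inverse are algebraic, as in Varesco \cite{Var}. The line $\bigwedge^6T\subset\HH^{12}(S^6)$ consists of Hodge classes, hence of algebraic classes. It follows that the two isomorphisms displayed in Lemma \ref{lem:twist}, and their inverses, are algebraic on our fibers. By semisimplicity, so are the projectors onto the summands of \eqref{eq:inv}.

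Let $\cY\to B$ be the disjoint union of five copies of $B$, three copies of the fiber power $\cS^5$, and one copy of $\cS^2$. In the motive of its fiber, consider the summand $Q$ formed by five unit motives, three copies of $\bigwedge^5\ttt$, and $\ttt\otimes\ttt$. We give each piece the Tate twist dictated by \eqref{eq:inv}. Put $N=\h(X)^{\Aut(X)}$. By \eqref{eq:inv} and Lemma \ref{lem:twist}, there are algebraic maps
\[\HH^*(N)\longrightarrow\HH^*(Q)\longrightarrow\HH^*(N)\]
whose composition is the identity, and which are morphisms of local systems on $[B'/G]$.

By Remark \ref{rmk:spread}(ii), these maps are induced by relative correspondences $\alpha$ and $\beta$ between $\cX'$ and $\cY\times_BB'$. Average $\alpha$ and $\beta$ over $G$, and compose them with the relative correspondence defining $Q$. This does not change their classes on the fibers. They are now $G$-invariant, and they restrict to morphisms of Chow motives $\alpha\colon N\to Q$ and $\beta\colon Q\to N$.

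The endomorphism $\beta\circ\alpha-\ide_N$ is homologically trivial. By Theorem \ref{thm:kimura} and Kimura's nilpotence theorem \cite[Proposition 7.5]{Kim}, it is nilpotent. So $\beta\circ\alpha$ is invertible, and $\alpha_*$ is injective on $\CH^*(N)$.

Now let $z\in\CH^*(\cX)$ be homologically trivial on the fibers. Its pull-back $z'$ to $\cX'$ is $G$-invariant; in particular $z|_X\in\CH^*(N)$. The cycle $\alpha_*z'$ on $\cY\times_BB'$ is also $G$-invariant, so it descends to $\cY$. Thus $\alpha_*(z|_X)$ is a homologically trivial element of $\GDCH^*_B(Q)$. Since the class of $\pi$ is non-zero, Theorem \ref{thm:K3} gives $\alpha_*(z|_X)=0$. Hence $z|_X=0$. As $B'\to\cM$ is dominant, Remark \ref{rmk:spread}(i) gives the vanishing on every fiber.
\end{proof}

\section{Franchetta for $\ttt\otimes\ttt$}\label{sec:square}

In this section and the next we use the bundle argument of \cite{PSY}, in its stratified form \cite{FLV1}. We write points of $\Aff^2\times\Gm$ as $p_i=(q_i,u_i)$.

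The projection $S^\circ\to\Aff^2$ has degree $2$, with covering involution $u\mapsto k/(\ell u)$. This extends to an involution $\iota$ of $\cS$ over $B$. Let $Z_n\subset\cS^n$ be the open subset where all the points $p_i$ lie in $S^\circ$ and the $q_i$ are pairwise distinct. Its complement is the union of the loci
\begin{equation}\label{eq:loci}
\{p_i\in D\},\qquad\{p_i=p_j\},\qquad\{p_j=\iota(p_i)\},
\end{equation}
where $D$ is a boundary curve and $i\ne j$. All of these are smooth over $B$. We call a sum of cycles supported on loci of the first kind a \emph{boundary cycle}.

\begin{lemma}\label{lem:kill}
For a very general fiber $S$:
\begin{enumerate}[(i)]
\item $\pi^{\times n}$ annihilates the boundary cycles of $S^n$;
\item $\iota$ acts on $\ttt$ as $-\ide$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $D\simeq\PP^1$, every class on $D\times S^{n-1}$ has the form $D\times w+\mathrm{pt}\times w'$. The union of the boundary curves is connected, so their points are rationally equivalent to $\mathfrak o$. The assertion follows from $\pi_*D=\pi_*\mathfrak o=0$.

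(ii) The involution preserves the N\'eron--Severi group, and it preserves the class of $\mathfrak o$ by \cite{BV}. So it commutes with $\pi$. On $S^\circ\times S^\circ$, the sum of the diagonal and the graph $\Gamma_\iota$ is the flat pull-back of the diagonal of $\Aff^2$, which is rationally trivial. Thus $\Delta_S+\Gamma_\iota$ is a boundary cycle, and (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3} for $\ttt\otimes\ttt$]
For $n\le2$, any $n$ points with distinct $q_i$ impose independent conditions on $W$. So $Z_n$ is open in a vector bundle over an open subset of $\Aff^{3n}$, and $\CH^*(Z_n)$ is spanned by the fundamental class.

For $n=1$, this shows that $\CH^*(\cS)$ is spanned by the fundamental class and boundary cycles. For $n=2$, the last two loci in \eqref{eq:loci} are copies of $\cS$. Hence $\GDCH^*_B(S^2)$ is spanned by $[S^2]$, $\Delta_S$, $\Gamma_\iota$ and boundary cycles. By Lemma \ref{lem:kill}, the projector $\pi\times\pi$ sends these to $0$, $\pi$, $-\pi$ and $0$.
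\end{proof}

\section{Franchetta for $\bigwedge^5\ttt$}\label{sec:five}

Five points of $S^\circ$ can impose dependent conditions on $W$. We describe these configurations and show that they form a sign-free scheme.

Let $C\subset(\Aff^2\times\Gm)^5$ be the open subset where the $q_i$ are distinct. A \emph{relation} on a configuration in $C$ is a non-zero vector $(c_i)\in\C^5$ with $\sum c_i\varphi(p_i)=0$ for all $\varphi\in W$. By \eqref{eq:W}, this means that
\begin{equation}\label{eq:rel}
\sum c_if(q_i)=0,\qquad\sum c_iu_i\ell(q_i)=0,\qquad\sum c_i/u_i=0
\end{equation}
for all $f\in W_0$ and all $\ell\in\langle1,x,y\rangle$.

The space $W_0$ contains all conics. Among at most five distinct points of the plane, a relation on conics is supported on at least four collinear points. So the $q_i$ with $c_i\neq0$ lie on a line, and there are four or five of them.

We call the line \emph{vertical} if $x$ is constant on it. We use the coordinate $s=y$ on a vertical line, and $s=x$ on any other. The restriction of $W_0$ is then the space of polynomials in $s$ of degree $\le2$ in the vertical case, and of degree $\le3$ otherwise.

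Let $s_1,\dots,s_n$ be distinct, and put $\Pi(s)=\prod(s-s_i)$. We use Lagrange interpolation in the following form:
\begin{equation}\label{eq:lagrange}
\sum_i\frac{w_is_i^j}{\Pi'(s_i)}=0\ \text{ for }0\le j<r
\iff
\begin{array}{l}w_i=w(s_i)\text{ for a polynomial }w\\ \text{of degree}\le n-1-r.\end{array}
\end{equation}

\begin{lemma}\label{lem:four}
If $(\varphi,p_1,\dots,p_5)\in Z_5$, then any four of the $p_i$ impose independent conditions on $W$.
\end{lemma}

\begin{proof}
Suppose that a relation is supported on four points, and apply \eqref{eq:lagrange} with $n=4$. The first equation of \eqref{eq:rel} forces the line to be vertical, and $c_i=1/\Pi'(s_i)$ up to a scalar. The second gives $u_i=a(s_i)$ with $\deg a\le1$. The third gives $1/u_i=b(s_i)$ with $\deg b\le2$.

The polynomial $ab-1$ has degree $\le3$ and four roots. So $ab=1$, and $a$ is constant. Thus $x$ and $u$ take the same values at the four points. But for fixed $x$ and $u$, the function $\varphi$ is a polynomial of degree exactly $2$ in $y$. It cannot have four roots.
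\end{proof}

Let $C'\subset C$ be the open subset where any four points impose independent conditions. Let $C_{\mathrm{dep}}\subset C'$ be the reduced closed subset where the five points impose dependent conditions.

\begin{lemma}\label{lem:dep}
The scheme $C_{\mathrm{dep}}$ is sign-free.
\end{lemma}

\begin{proof}
A configuration in $C_{\mathrm{dep}}$ has a unique relation up to a scalar, and all its coefficients are non-zero. So the five $q_i$ lie on a line. Apply \eqref{eq:lagrange} with $n=5$. The first two equations of \eqref{eq:rel} say that
\[c_i=\frac{m(s_i)}{\Pi'(s_i)},\qquad u_i=\frac{a(s_i)}{m(s_i)},\qquad\deg m\le1,\quad\deg a\le2,\]
where $m$ is constant unless the line is vertical. Neither $m$ nor $a$ vanishes at any $s_i$. We normalize $m$ to be monic. The third equation becomes
\begin{equation}\label{eq:third}
\sum_i\frac{m(s_i)^2}{a(s_i)\,\Pi'(s_i)}=0.
\end{equation}

Stratify $C_{\mathrm{dep}}$ according to whether the line is vertical and to the degree of $m$. On each stratum, the line and the polynomials $m$ and $a$ depend regularly on the configuration, and they are $\Sy_5$-invariant. Conversely, these data and the $s_i$ determine the configuration. So each stratum is an invariant open subset of the locus defined by \eqref{eq:third} in
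\[\{\,s_i\text{ distinct},\ m(s_i)a(s_i)\ne0\,\}\subset Y\times\Aff^5.\]
Here $Y$ parameterizes the triples $(\text{line},m,a)$ and carries the trivial action.

The rational function $m^2/(a\Pi)$ vanishes to order at least $3$ at infinity. By the residue theorem, \eqref{eq:third} says that its residues at the finite poles of $m^2/a$ add up to zero. These poles have total order at most $2$. Stratify $Y$ by their number and orders. There are four cases.
\begin{enumerate}[(a)]
\item \emph{No pole.} There is no condition on the $s_i$.
\item \emph{One simple pole.} The residue is non-zero, so the locus is empty.
\item \emph{Two simple poles.} Pass to the double cover of the stratum of $Y$ that orders them. Call them $r_1,r_2$, and let $\lambda_1,\lambda_2\neq0$ be the residues of $m^2/a$. The condition is $\lambda_1/\Pi(r_1)+\lambda_2/\Pi(r_2)=0$. In the coordinates $z_i=(s_i-r_1)/(s_i-r_2)$, it reads
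\[\prod z_i=-\lambda_1/\lambda_2.\]
\item \emph{One double pole $r$.} Write the polar part of $m^2/a$ as $\mu(s-r)^{-2}+\lambda(s-r)^{-1}$, with $\mu\ne0$. The condition is $\Pi'(r)/\Pi(r)=\lambda/\mu$. In the coordinates $z_i=1/(r-s_i)$, it reads
\[\sum z_i=\lambda/\mu.\]
\end{enumerate}
In each non-empty case we obtain an invariant open subset of one of the schemes of Lemma \ref{lem:signfree}(ii). We conclude by Lemma \ref{lem:signfree}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3} for $\bigwedge^5\ttt$]
By Lemma \ref{lem:four}, $Z_5$ is an invariant open subset of
\[\{(\varphi,p_1,\dots,p_5)\in W\times C'\mid\varphi(p_1)=\dots=\varphi(p_5)=0\}.\]
This incidence variety is a vector bundle of rank $6$ over $C'\setminus C_{\mathrm{dep}}$, and of rank $7$ over $C_{\mathrm{dep}}$. The first base is open in $\Aff^{15}$, hence sign-free. The second is sign-free by Lemma \ref{lem:dep}. So $Z_5$ is sign-free.

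Let $z\in\CH^*(\cS^5)$. Then $e_-z$ vanishes on $Z_5$, so it is a sum of cycles supported on the loci \eqref{eq:loci}. The same holds for its restriction to $S^5$. It remains to check that the projector $e_-\circ\pi^{\times5}$ annihilates each of these cycles.

For boundary cycles this is Lemma \ref{lem:kill}(i). A cycle supported on $\{p_i=p_j\}$ is fixed by the transposition $(ij)$, which acts as $-1$ on $\bigwedge^5\ttt$. A cycle supported on $\{p_j=\iota(p_i)\}$ is fixed by $(ij)\circ\iota_i\circ\iota_j$, where $\iota_i$ is $\iota$ acting on the $i$-th factor. By Lemma \ref{lem:kill}(ii), this automorphism also acts as $-1$ on $\bigwedge^5\ttt$. In both cases the projection of the cycle equals its own negative, so it vanishes.

Hence $(e_-\circ\pi^{\times5})_*(z|_{S^5})=0$.
\end{proof}

This completes the proof of Theorem \ref{thm:K3}. By Proposition \ref{prop:transfer}, Theorem \ref{thm:main} follows.

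\end{document}
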